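\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\kod}{\operatorname{kod}}
\newcommand{\Spec}{\operatorname{Spec}}

\title[Kodaira--Spencer classes and rational maps]{On Kodaira--Spencer classes and rational maps from a product of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lee and Pirola that a surface dominated with degree $>1$ by a very general product of curves of genera $g\geq 7$ and $g'\geq 3$ is ruled. The proof uses products of Kodaira--Spencer classes and the Riemann--Roch formula. It treats all Kodaira dimensions together and works for $g\geq 3$, $g'\geq 2$, which is the optimal range. It also applies to the $2$-symmetric product of a very general curve of genus $\geq 4$.
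\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a complex surface of general type which is very general in its family, that is, which lies outside a countable union of proper subvarieties of the parameter space. One may ask which subfields the function field $\bC(X)$ has, and in particular which surfaces are dominated by $X$. For surfaces of degree $\geq 5$ in $\bP^3$ the question was studied by Guerra and Pirola \cite{GP} and settled by Lee and Pirola \cite{LP1}: apart from $X$ itself, only rational surfaces occur.

This paper concerns $X=C\times D$, where $(C,D)$ is a very general point of $\cM_{g_C}\times\cM_{g_D}$. Bastianelli and Pirola \cite{BP} showed that for $g_C\geq 7$ and $g_D\geq 2$ such a product dominates no other surface of general type. Lee and Pirola \cite[Theorem 1.1]{LP2} then excluded Kodaira dimensions $0$ and $1$, and so obtained the following theorem for $g_C\geq 7$ and $g_D\geq 3$. We give a direct proof, which uses no result of these papers and includes the lower genera.

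\begin{theorem}[$=$ Theorem \ref{main}]
Let $(C,D)$ be a very general pair of curves with $g_C\geq 3$ and $g_D\geq 2$. If a smooth projective surface $S$ is the target of a dominant rational map $F:C\times D\dashrightarrow S$ of degree $>1$, then $\kod(S)=-\infty$; in other words, $S$ is ruled.
\end{theorem}

The proof in \cite{BP,LP2}, the only earlier one we know, first shows by Hodge theory that $p_g(S)=0$ and then counts moduli. For $S$ of general type the count needs a bound on the number of moduli of $S$, the theorems of Miyaoka and Yau, bend-and-break, and a degeneration to stable curves. For elliptic $S$ it needs the vanishing of $H_1(S,\bZ)$, which is deduced from the Hodge structures of \'etale coverings of $C\times D$, and the results of \cite{LP1} on curves in elliptic surfaces.

We replace all of this by one observation. Let $f:Y\to S$ be a resolution of $F$. Since the pair $(C,D)$ is very general, $f$ follows every first order deformation of the two curves. By the K\"unneth formula, the products of two Kodaira--Spencer classes span $H^2(X,\bigwedge^2T_X)$, and it follows that
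\[f^*:H^2(S,-K_S)\longrightarrow H^2(Y,-f^*K_S)\]
is surjective. If $K_S$ is nef, Riemann--Roch turns this into $\chi(\cO_S)\geq\chi(\cO_X)$, so $S$ has a nonzero $2$-form. Multiplying the same surjection by that form gives $p_g(S)=p_g(X)$. The canonical map of $X$ therefore factors through $F$, and the theorem follows.

Several ingredients come from earlier work. The model for the surjection is the classical first order study of maps from a general curve, as in the proof of Petri's conjecture for pencils by Arbarello and Cornalba (see \cite{AC} and \cite[Chapter XXI]{ACG}). In \cite[Section 2.1]{LP2} a deformation of $C$ and a deformation of $D$ are applied in succession to a holomorphic $2$-form, which is an instance of the Griffiths--Yukawa coupling. We use the same two deformations, but keep their product as a class in $H^2(-K)$, where it carries information even if $p_g(S)=0$. The final step with the canonical map is that of \cite[Lemma 4.1]{BP}. For the related problem of bounding the degree of $F$ we refer to \cite{CM,IMZ}.

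In the last section the argument is applied to the $2$-symmetric product $C_2$. The next statement was proved for genus $\geq 10$ in \cite[Theorem 1.2]{LP2}.

\begin{theorem}[$=$ Theorem \ref{sym}]
For a very general curve $C$ of genus $\geq 4$, every smooth projective surface dominated by $C_2$ with degree $>1$ is rational.
\end{theorem}

Varieties are defined over $\bC$ unless otherwise stated, and curves and surfaces are smooth, connected and projective. Line bundles are written additively, and $P_2(S)=h^0(S,2K_S)=h^2(S,-K_S)$. From the classification of surfaces we take only two facts (see \cite{BHPV}): a surface with $\kod\geq 0$ has a birational model with nef canonical class, and a surface with $\kod=-\infty$ is birationally ruled.

\section{Deformations of a product of curves}

The first subsection proves the surjectivity announced above. The second draws its consequence for holomorphic $2$-forms.

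\subsection{Products of Kodaira--Spencer classes}

We need to deform a surface together with all the maps attached to it. A standard way to do so is to differentiate the coefficients of their equations (cf.\ \cite{Bu}).

Put $\Delta=\Spec\bC[t]/(t^2)$. A derivation $\delta:\bC\to\bC$ of the field $\bC$ over $\bQ$ gives a ring homomorphism $a\mapsto a+\delta(a)t$, and hence a morphism of schemes $\rho_\delta:\Delta\to\Spec\bC$ which is the identity on the closed point. For a smooth projective variety $Z$, let $Z_\delta\to\Delta$ be the base change of $Z$ by $\rho_\delta$. It is smooth with closed fibre $Z$, so it is a first order deformation of $Z$. We denote its Kodaira--Spencer class by
\[\kappa_Z(\delta)\in H^1(Z,T_Z).\]
Base change commutes with products, and it extends every morphism $h:Y\to Z$ of smooth projective varieties to a morphism $h_\delta:Y_\delta\to Z_\delta$ over $\Delta$. Consequently
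\begin{equation}\label{ks}
dh\bigl(\kappa_Y(\delta)\bigr)=h^*\kappa_Z(\delta)\quad\text{in } H^1(Y,h^*T_Z).
\end{equation}
Indeed, in local trivializations of the two deformations, $h_\delta$ differs from the constant extension of $h$ by local sections of $h^*T_Z$. Their \v Cech coboundary is the difference of the cocycles representing the two sides (cf.\ \cite[Section 3.4]{Se}).

If $Z$ is a surface, the cup product and the map $T_Z\otimes T_Z\to\bigwedge^2T_Z=-K_Z$ define a pairing
\[\wedge:H^1(Z,T_Z)\times H^1(Z,T_Z)\longrightarrow H^2(Z,-K_Z).\]

\begin{definition}
For a surface $Z$, let $W_Z\subset H^2(Z,-K_Z)$ be the linear span of the classes $\kappa_Z(\delta)\wedge\kappa_Z(\delta')$, where $\delta$ and $\delta'$ run over the derivations of $\bC$. We say that $Z$ is \emph{full} if $W_Z=H^2(Z,-K_Z)$.
\end{definition}

\begin{lemma}\label{generic}
Let $(C,D)$ be a very general pair of curves of genera $\geq 2$. For all $\xi\in H^1(C,T_C)$ and $\eta\in H^1(D,T_D)$ there is a derivation $\delta$ of $\bC$ with $\kappa_C(\delta)=\xi$ and $\kappa_D(\delta)=\eta$.
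\end{lemma}

\begin{proof}
Let $k=\overline{\bQ}\subset\bC$, and let $B$ be the product of the moduli spaces over $k$ of curves of genera $g_C$ and $g_D$ with symplectic level $3$ structure. It is smooth, irreducible, and finite over $\cM_{g_C}\times\cM_{g_D}$. It carries a universal pair of curves, whose Kodaira--Spencer map is an isomorphism at every point.

There are only countably many proper subvarieties of $B$ defined over $k$. So a very general pair $(C,D)$ is the fibre over a complex point $b:\Spec\bC\to B$ whose image is the generic point of $B$. Such a point is an embedding $k(B)\subset\bC$ over $k$.

Let $v:\Delta\to B$ be the tangent vector at $b$ with Kodaira--Spencer class $(\xi,\eta)$. It is given by a homomorphism $k(B)\to\bC[t]/(t^2)$, $a\mapsto a+\delta(a)t$, where $\delta:k(B)\to\bC$ is a derivation. Extend $\delta$ to $\bC$: set it equal to zero on a transcendence basis of $\bC$ over $k(B)$, and recall that in characteristic zero derivations extend to algebraic extensions. Then $v=b\circ\rho_\delta$. Thus the pull-back of the universal pair by $v$ is $(C_\delta,D_\delta)$, as required.
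\end{proof}

\begin{lemma}\label{product}
For $(C,D)$ as in Lemma \ref{generic}, the surface $X=C\times D$ is full.
\end{lemma}

\begin{proof}
Let $p_1,p_2$ be the projections. We have $T_X=p_1^*T_C\oplus p_2^*T_D$ and $\kappa_X(\delta)=p_1^*\kappa_C(\delta)+p_2^*\kappa_D(\delta)$. Lemma \ref{generic}, applied to $(\xi,0)$ and to $(0,\eta)$, shows that $W_X$ contains every class $p_1^*\xi\wedge p_2^*\eta$. Since $\bigwedge^2T_X=p_1^*T_C\otimes p_2^*T_D$, the map
\[H^1(C,T_C)\otimes H^1(D,T_D)\longrightarrow H^2(X,-K_X),\qquad \xi\otimes\eta\mapsto p_1^*\xi\wedge p_2^*\eta,\]
is the K\"unneth isomorphism. Hence these classes span.
\end{proof}

Note that a nonzero map of line bundles on a surface is surjective on $H^2$, because it is injective and its cokernel is supported in dimension $\leq 1$. In particular, if $h:Y\to Z$ is a surjective morphism of surfaces, then $\det dh$ induces a \emph{surjection}
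\[J_h:H^2(Y,-K_Y)\longrightarrow H^2(Y,-h^*K_Z).\]
By \eqref{ks} and the naturality of the cup product,
\[J_h\bigl(\kappa_Y(\delta)\wedge\kappa_Y(\delta')\bigr)
=dh\bigl(\kappa_Y(\delta)\bigr)\wedge dh\bigl(\kappa_Y(\delta')\bigr)
=h^*\bigl(\kappa_Z(\delta)\wedge\kappa_Z(\delta')\bigr).\]
Taking spans we obtain
\begin{equation}\label{W}
J_h(W_Y)=h^*W_Z.
\end{equation}

\begin{proposition}\label{key}
Let $X$ be a full surface, $\epsilon:Y\to X$ a composition of blow-ups of points, and $f:Y\to S$ a surjective morphism to a surface. Then
\[f^*:H^2(S,-K_S)\longrightarrow H^2(Y,-f^*K_S)\]
is surjective.
\end{proposition}

\begin{proof}
Since $\epsilon_*\cO_Y=\cO_X$ and $R^i\epsilon_*\cO_Y=0$ for $i>0$, the map $\epsilon^*:H^2(X,-K_X)\to H^2(Y,-\epsilon^*K_X)$ is an isomorphism. Formula \eqref{W} for $\epsilon$ therefore gives
\[\dim W_Y\geq\dim W_X=P_2(X)=P_2(Y).\]
Thus $Y$ is full. Since $J_f$ is surjective, formula \eqref{W} for $f$ now reads $f^*W_S=H^2(Y,-f^*K_S)$.
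\end{proof}

\subsection{Geometric genus of the image}

From here on deformations enter only through Proposition \ref{key}.

\begin{theorem}\label{canonical}
Let $X$ be a full surface with $p_g(X)\geq 2$ and $\chi(\cO_X)\geq 2$. Let $F:X\dashrightarrow S$ be a dominant rational map to a surface with $\kod(S)\geq 0$. Then $p_g(S)=p_g(X)$, and the canonical map of $X$ factors through $F$.
\end{theorem}

\begin{proof}
We may assume that $K_S$ is nef. Resolve $F$ by blow-ups to a morphism $f:Y\to S$, of degree $d$, and put $L=f^*K_S$. Then $L$ is nef, $L^2=dK_S^2\geq 0$, and $K_Y=L+R$ with $R\geq 0$.

\smallskip
\emph{Step 1: $p_g(S)>0$.} We compare the cohomology of $-L$ with that of $-K_S$. In degree $2$, Proposition \ref{key} gives
\begin{equation}\label{h2}
h^2(Y,-L)\leq h^2(S,-K_S).
\end{equation}
In degree $1$ we have
\begin{equation}\label{h1}
h^1(Y,-L)\geq h^1\bigl(S,f_*\cO_Y\otimes\cO_S(-K_S)\bigr)\geq h^1(S,-K_S).
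\end{equation}
The first inequality comes from the Leray spectral sequence. The second holds because the trace divided by $d$ splits the inclusion $\cO_S\to f_*\cO_Y$. In degree $0$ we have
\begin{equation}\label{h0}
h^0(Y,-L)=0.
\end{equation}
Otherwise $L$, being nef, would be trivial, and \eqref{h2} would give
\[2\leq p_g(Y)=h^2(Y,-L)\leq h^0(S,2K_S)\leq h^0(Y,2L)=1.\]

From \eqref{h2}, \eqref{h1} and \eqref{h0} we get $\chi(S,-K_S)\geq\chi(Y,-L)$. By Riemann--Roch this says $\chi(\cO_S)+K_S^2\geq\chi(\cO_Y)+\frac12L\cdot(2L+R)$, that is,
\begin{equation}\label{chi}
\chi(\cO_S)\geq\chi(\cO_X)+(d-1)K_S^2+\tfrac12\,L\cdot R.
\end{equation}
The last two terms are nonnegative. Hence $1+p_g(S)\geq\chi(\cO_S)\geq 2$.

\smallskip
\emph{Step 2: $p_g(S)=p_g(X)$.} Choose $0\neq s\in H^0(S,K_S)$ and consider the commutative diagram
\[
\begin{CD}
H^2(S,-K_S) @>{f^*}>> H^2(Y,-L)\\
@V{s}VV @VV{f^*s}V\\
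H^2(S,\cO_S) @>{f^*}>> H^2(Y,\cO_Y).
\end{CD}
\]
The top arrow is surjective by Proposition \ref{key}. The right arrow is surjective because it is induced by a nonzero map of line bundles. So the bottom arrow is surjective, and $p_g(S)\geq p_g(Y)=p_g(X)$.

The injection $F^*:H^0(S,K_S)\to H^0(X,K_X)$ is therefore an isomorphism. It follows that the canonical map of $X$ is the composition of $F$ with the canonical map of $S$.
\end{proof}

\section{Dominant rational maps}

The main theorem now follows by looking at the canonical map of a product.

\begin{theorem}\label{main}
Let $(C,D)$ be a very general pair of curves with $g_C\geq 3$ and $g_D\geq 2$. If a smooth projective surface $S$ is the target of a dominant rational map $F:C\times D\dashrightarrow S$ of degree $>1$, then $\kod(S)=-\infty$; in other words, $S$ is ruled.
\end{theorem}

\begin{proof}
Suppose that $\kod(S)\geq 0$. The surface $X=C\times D$ is full by Lemma \ref{product}, and
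\[p_g(X)=g_Cg_D\geq 2,\qquad \chi(\cO_X)=(g_C-1)(g_D-1)\geq 2.\]
By Theorem \ref{canonical} its canonical map $\phi$ factors through $F$. Now $\phi$ is the product of the canonical maps of $C$ and $D$, followed by the Segre embedding, and a general curve of genus $\geq 3$ is not hyperelliptic.

If $g_D\geq 3$, then $\phi$ is an embedding, which contradicts $\deg F>1$. If $g_D=2$, then $\phi$ has degree $2$ onto $C\times\bP^1$. In that case $\deg F=2$ and $S$ is birational to $C\times\bP^1$, which contradicts $\kod(S)\geq 0$.
\end{proof}

\begin{remark}
The theorem fails for every other unordered pair of positive genera. If one factor is elliptic, its isogenies give self-maps of $C\times D$ of degree $>1$. If $g_C=g_D=2$, the quotient $S_0$ of $C\times D$ by the product of the two hyperelliptic involutions is of general type \cite[Remark 4.2]{BP}.
\end{remark}

\begin{remark}
Let $(C,D)$ be very general with $g_C=g_D=2$, and let $F$ have degree $d>1$ onto a minimal surface $S$ of general type. The proof of \eqref{chi} did not use the hypothesis $\chi(\cO_X)\geq 2$. Here $\chi(\cO_X)=1$ and $K_S^2>0$, so \eqref{chi} still gives $\chi(\cO_S)\geq 2$, and Step 2 applies. Thus the $(\bZ/2\bZ)^2$-covering $C\times D\to\bP^1\times\bP^1$ factors through $F$, and $S$ is birational to $S_0$. Together with Theorem \ref{main}, this proves the count of maps to surfaces of general type predicted in \cite[Conjecture 1.3]{BP}, for very general pairs of all genera $\geq 2$. The conjecture itself asks for a Zariski open set of pairs, a refinement that we do not discuss.
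\end{remark}

\section{Symmetric products}

To apply Theorem \ref{canonical} to $C_2$ we first check that this surface is full.

\begin{lemma}\label{symfull}
If $C$ is a very general curve of genus $\geq 2$, then $X=C_2$ is full.
\end{lemma}

\begin{proof}
Let $Z=C\times C$, let $\sigma$ be the exchange of the factors, and let $\pi:Z\to X$ be the quotient map. We have $\kappa_Z(\delta)=p_1^*\xi+p_2^*\xi$ with $\xi=\kappa_C(\delta)$. By the proof of Lemma \ref{generic} for a single curve, every $\xi\in H^1(C,T_C)$ occurs. Since $p_i^*T_C$ has rank one, $p_i^*\xi\wedge p_i^*\eta=0$, and so
\[(p_1^*\xi+p_2^*\xi)\wedge(p_1^*\eta+p_2^*\eta)=(1+\sigma)(p_1^*\xi\wedge p_2^*\eta).\]
By the K\"unneth formula, $W_Z$ is thus the $\sigma$-invariant part of $H^2(Z,-K_Z)$. The map $J_\pi$ is surjective and $\sigma$-equivariant, so \eqref{W} gives
\[\pi^*W_X=J_\pi(W_Z)=H^2(Z,-\pi^*K_X)^\sigma.\]
As $\pi^*$ maps $H^2(X,-K_X)$ isomorphically onto the last space, $X$ is full.
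\end{proof}

\begin{theorem}\label{sym}
For a very general curve $C$ of genus $g\geq 4$, every smooth projective surface $S$ dominated by $C_2$ with degree $>1$ is rational.
\end{theorem}

\begin{proof}
The Albanese variety of $C_2$ is $J(C)$, and the wedge product gives an isomorphism (see \cite{Mac})
\begin{equation}\label{forms}
\textstyle\bigwedge^2H^0(C,K_C)=\bigwedge^2H^0(C_2,\Omega^1_{C_2})\cong H^0(C_2,K_{C_2}).
\end{equation}
Hence $p_g(C_2)=\binom g2\geq 6$ and $\chi(\cO_{C_2})=\binom{g-1}2\geq 3$. Moreover, the canonical map sends $P+Q$ to the Pl\"ucker point of the secant line $\overline{PQ}$ of the canonical curve in $\bP^{g-1}$. Since $g\geq 4$, a general secant meets the curve in only two points \cite[Chapter III, \S1]{ACGH}, so the canonical map is birational onto its image. Lemma \ref{symfull} and Theorem \ref{canonical} then force $\kod(S)=-\infty$.

Thus $S$ is birational to $E\times\bP^1$ for some curve $E$, and $J(C)$ maps onto $J(E)$. The Jacobian of a very general curve is simple, so the genus of $E$ is $0$ or $g$. In the second case two independent $1$-forms on $E$ would pull back to independent $1$-forms on $C_2$ with zero wedge product, contrary to \eqref{forms}. Therefore $E=\bP^1$.
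\end{proof}

\begin{remark}
The bound $g\geq 4$ is optimal. For a smooth plane quartic $C$, sending $P+Q$ to the residual intersection of $C$ with the line $\overline{PQ}$ defines an involution of $C_2$. It acts as $-1$ on $1$-forms, hence trivially on $2$-forms, and a resolution of the quotient has $p_g=3$.
\end{remark}

\end{document}
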